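\documentclass{amsart}
\usepackage{amsmath,amssymb,algorithm,algpseudocode}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\osc}{\mathrm{osc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Convergence and optimality of Langevin annealing]
{Convergence and optimality of Langevin annealing for general energy landscapes}
\author{Claude}
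\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the error of Langevin annealed importance sampling with resampling for every Gibbs measure whose energy has Laplacian bounded above.
We assume no convexity, nondegeneracy, local mixing or balance of masses, and all constants are numerical.
The cost is a polynomial in the dimension and the logarithm of the inverse temperature, multiplied by one number~$\Theta$ that is read off from the partition function and counts the effective number of wells.
A version that only evaluates the energy finds the required number of particles by itself.
We also show that no algorithm can improve on the factor~$\Theta$.
In particular, the query complexity of sampling from an energy on~$\R^d$ with~$m$ convex wells of condition number~$\kappa$ is~$m\kappa^{d/2}$, up to such polynomial factors, and annealing attains it.
\end{abstract}

\maketitle

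\section{Introduction}

\subsection{Main results}
We state the results first, and compare them with earlier work in Section~\ref{s:lit}.
The Gibbs measure with energy~$U\colon\R^d\to\R$ and temperature~$\epsilon>0$ has density
\[
  \pi_\epsilon=\frac{\tilde\pi_\epsilon}{Z_\epsilon},
  \qquad \tilde\pi_\epsilon=e^{-U/\epsilon},
  \qquad Z_\epsilon=\int\tilde\pi_\epsilon\,dx .
\]
It is stationary for the Langevin equation
\begin{equation}\label{e:langevin}
  dX_t=-\nabla U(X_t)\,dt+\sqrt{2\epsilon}\,dW_t ,
\end{equation}
which takes time exponential in~$1/\epsilon$ to move between the wells of~$U$.
Agarwal, Iyer, Jameson, Son and Wimmer~\cite{AIJSW} proved that, for a nondegenerate double well on the torus, combining~\eqref{e:langevin} with \emph{annealed importance sampling} (AIS)~\cite{Neal} reduces the cost to~$O(\epsilon^{-2})$.
Their constants depend on the dimension in an unspecified way, and they leave open whether their spectral estimates can be avoided.

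Behind this lie two broader questions.
What does annealing cost on a general landscape in high dimensions, and could another algorithm do better?
We answer both for annealing with resampling.
Our only structural hypothesis is
\begin{equation}\label{e:lap}
  \Delta U\le Ld
\end{equation}
for some~$L>0$.
The narrowest well this allows is~$L\abs x^2/2$, and we measure the partition function in units of that well.
Define
\begin{equation}\label{e:Theta}
  \theta(t)=\Bigl(\frac{L}{2\pi t}\Bigr)^{d/2}Z_t,
  \qquad
  \Theta(t,\epsilon)=\frac{\theta(t)}{\theta(\epsilon)^{\epsilon/t}},
  \qquad
  \Theta_\epsilon=\sup_{t\ge\epsilon}\Theta(t,\epsilon).
\end{equation}
Adding a constant to~$U$ does not change~$\Theta$.
One should think of~$\Theta_\epsilon$ as the effective number of wells met while cooling to temperature~$\epsilon$.

\subsubsection{Langevin annealing with resampling}
The algorithm is the standard sequential Monte Carlo sampler~\cite{DDJ,HIS}.
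It is Langevin AIS, with the weights used to resample the particles at each level.
For~$k\ge1$ we abbreviate~$\pi_{\epsilon_k}$, $\tilde\pi_{\epsilon_k}$, $Z_{\epsilon_k}$ to~$\pi_k$, $\tilde\pi_k$, $Z_k$.

\begin{algorithm}[H]
\caption{Annealing with resampling}\label{a:smc}
\begin{algorithmic}[1]
  \Require Temperatures $\epsilon_1>\dots>\epsilon_K=\epsilon$, Markov kernels $P_1,\dots,P_K$, a positive probability density $\pi_0=\tilde\pi_0$, and a number of particles~$N$.
  \State Draw $X_0^1,\dots,X_0^N$ independently from~$\pi_0$, and set $\hat Z_0=1$.
  \For{$k=1,\dots,K$}
    \State Set $w^i=\tilde\pi_k(X^i_{k-1})/\tilde\pi_{k-1}(X^i_{k-1})$ and $\hat Z_k=\hat Z_{k-1}\cdot\frac1N\sum_iw^i$.
    \State Independently for each~$i$, pick~$j$ with probability proportional to~$w^j$, and draw~$X^i_k$ from $P_k(X^j_{k-1},\cdot)$.
  \EndFor
  \State \Return $\mu_N=\frac1N\sum_i\delta_{X^i_K}$ and~$\hat Z_K$.
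\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{t:main}
Let~$U$ be smooth and satisfy~\eqref{e:lap}.
Given~$\epsilon,\delta>0$ and~$K\ge1$, let
\begin{equation}\label{e:schedule}
  \epsilon_k=\Bigl(1+\frac1d\Bigr)^{K-k}\epsilon,
\end{equation}
and suppose~$Z_1<\infty$.
Put
\[
  \Theta_*=\max\Bigl\{\Bigl\|\frac{\pi_1}{\pi_0}\Bigr\|_\infty\Theta(\epsilon_1,\epsilon),\ \max_{1\le k\le K}\Theta(\epsilon_k,\epsilon)\Bigr\},
\]
so that~$\Theta_*\le\Theta_\epsilon$ when~$\pi_0=\pi_1$, and choose
\begin{equation}\label{e:TN}
  T\ge\frac{\log(d+1)}{2L},
  \qquad
  N\ge\frac{1536\,K^2\,\Theta_*}{\delta^2}.
\end{equation}
Run Algorithm~\ref{a:smc}, where~$P_k$ is the time~$T$ transition kernel of~\eqref{e:langevin} at temperature~$\epsilon_k$.
Then for every bounded measurable~$f$,
\begin{equation}\label{e:error}
  \E\abs{\ip{f,\mu_N}-\ip{f,\pi_\epsilon}}^2\le\norm f_\osc^2\,\delta^2
  \quad\text{and}\quad
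  \E\min\Bigl\{1,\Bigl|\frac{\hat Z_K}{Z_\epsilon}-1\Bigr|^2\Bigr\}\le\delta^2 .
\end{equation}
\end{theorem}

Here~$\ip{f,\mu}=\int f\,d\mu$ and~$\norm f_\osc=\sup f-\inf f$.

\begin{remark}[Initialization]
No samples from~$\pi_1$ are needed if~$U$ grows quadratically.
Suppose that for some~$0<\alpha\le L$ and~$R>0$,
\begin{equation}\label{e:growth}
  U(x)\ge\min U+\frac\alpha2(\abs x-R)_+^2 ,
\end{equation}
and write~$\kappa=L/\alpha$.
The choice
\begin{equation}\label{e:start}
  \epsilon_1\ge\alpha dR^2,
  \qquad
  \pi_0=\mathcal N\Bigl(0,\Bigl(1+\frac1d\Bigr)\frac{\epsilon_1}\alpha I_d\Bigr)
\end{equation}
gives~$\Theta_*\le\max\{\Theta_\epsilon,e\kappa^{d/2}\}$ (Proposition~\ref{p:theta}).
If~$U(x)/\abs x^2\to\alpha/2$ at infinity, then letting~$t\to\infty$ in~\eqref{e:Theta} shows that~$\kappa^{d/2}\le\Theta_\epsilon$.
\end{remark}

\begin{remark}[Computational complexity]\label{r:cost}
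With~$K\approx d\log(\epsilon_1/\epsilon)$ levels, the total time for which~\eqref{e:langevin} is simulated is
\[
  NKT=O\Bigl(\frac{d^3\log(d+1)\log^3(\epsilon_1/\epsilon)}{L\delta^2}\,\Theta_*\Bigr),
\]
with a numerical constant.
Proposition~\ref{p:theta} gives~$\Theta_\epsilon\le m\kappa^{d/2}$ in two situations.
\begin{enumerate}
\item $U\ge\min U+\frac\alpha2\dist(\cdot,S)^2$ for a set~$S$ of~$m$ points.
This holds for some~$\alpha$ whenever~$U$ has nondegenerate global minima and grows quadratically, whatever its other critical points are.
The cost is then polylogarithmic in~$1/\epsilon$.
\item $\pi_\epsilon$ is a mixture of the Gibbs measures of~$m$ energies with Hessians between~$\alpha I_d$ and~$LI_d$.
For Gaussian mixtures with a common isotropic covariance~$\kappa=1$.
The cost is then linear in~$m$ and cubic in~$d$, up to logarithms, and does not depend on the weights.
The distance between the modes enters only through the logarithms.
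\end{enumerate}
\end{remark}

\begin{remark}[The torus]\label{r:torus}
Theorem~\ref{t:main} also holds on~$\T^d=\R^d/\mathbb Z^d$, the setting of~\cite{AIJSW}, if~$L$ is replaced by~$4(L+\pi^2\epsilon_1)$ in~\eqref{e:Theta}.
This is shown in Section~\ref{s:entropyProof}.
\end{remark}

The proof of Theorem~\ref{t:main} never shows that the diffusion mixes, even within a well.
It has two steps.
The first (Theorem~\ref{t:general}) holds on any state space.
It bounds the variance of annealing using only the reversibility of~$P_k$ and a lower bound on the \emph{entropy} of~$P_k(x,\cdot)$.
The second (Lemma~\ref{l:entropy}) shows that~\eqref{e:lap} forces this entropy to be at least that of the Gaussian~$\mathcal N(0,\epsilon_kI_d/L)$, up to an additive constant that does not depend on~$d$.

\subsubsection{Self-tuning annealing}
Theorem~\ref{t:main} assumes that~\eqref{e:langevin} is simulated exactly, and that~$\Theta_*$ is known when~$N$ is chosen.
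Both assumptions can be removed.
We write~$\nabla^2U\le L$ to mean that~$U-L\abs x^2/2$ is concave.
Let~$\mathcal U=\mathcal U(\alpha,L,R)$ be the class of all functions, smooth or not, that satisfy~$\nabla^2U\le L$ and~\eqref{e:growth}.

\begin{theorem}\label{t:query}
Let~$\delta\in(0,\frac12]$ and
\[
  B=d\log\Bigl(2d\Bigl(\kappa+\frac{LR^2}\epsilon\Bigr)\Bigr)+\log\frac1\delta .
\]
Algorithm~\ref{a:auto}, below, is given only~$\alpha,L,R,\epsilon,\delta$ and access to values of~$U$.
For every~$U\in\mathcal U$ it returns a point whose law is within~$\delta$ of~$\pi_\epsilon$ in total variation, together with a number~$\hat Z$.
With probability at least~$1-\delta$ we have~$\abs{\hat Z/Z_\epsilon-1}\le\delta$, and the number of evaluations of~$U$ is at most
\[
  CB^{11}\delta^{-6}\bigl(\Theta_\epsilon+\kappa^{d/2}\bigr),
\]
where~$C$ is a numerical constant.
\end{theorem}

The landscape thus affects only the running time, and not the accuracy.
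The algorithm contains a test, computed from its own output, that guards against missed modes.
We have not tried to optimize the exponents~$11$ and~$6$.

\subsubsection{Lower bounds for all algorithms}
Consider any randomized algorithm that learns about~$U$ through adaptive queries.
A query at~$x$ reveals the germ of~$U$ at~$x$, and so all derivatives that exist there.
Fix~$\epsilon$, and call the algorithm \emph{correct} on a class of energies if, for each of them, its output is within~$1/6$ of~$\pi_\epsilon$ in total variation.
Let~$q(U)$ be the least number such that, on input~$U$, it stops within~$q(U)$ queries with probability at least~$3/4$.

Let~$\mathcal W_m\subset\mathcal U$ consist of the energies~$\min\{U_1,\dots,U_m\}$, where each~$U_i$ is smooth, satisfies~$\alpha I_d\le\nabla^2U_i\le LI_d$, and has its minimizer in~$\{\abs x\le R\}$.

\begin{theorem}\label{t:lower}
\begin{enumerate}
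\item Let~$m\ge2$, $\Lambda=m\kappa^{d/2}$, and~$R^2\ge8(m^2+d)(1+\log\Lambda)\epsilon/\alpha$.
There is~$U\in\mathcal W_m$ such that every algorithm that is correct on~$\mathcal W_m$ has~$q(U)+1\ge\Lambda/600$.
\item Let~$U\in\mathcal U$ be any energy with~$\nabla^2U\le\lambda^2L$, where~$0<\lambda<1$.
Every algorithm that is correct on~$\mathcal U$ has
\[
  q(U)+1\ge\frac{(1-\lambda)^d}{24}\,\Theta(t,\epsilon)
\]
for all~$t\ge\epsilon$ with~$\pi_t(\abs x\le R)\ge1/2$.
\end{enumerate}
\end{theorem}

Since~$\Theta_\epsilon\le m\kappa^{d/2}$ on~$\mathcal W_m$, the first part shows that no algorithm can improve the linear dependence on~$\Theta_\epsilon+\kappa^{d/2}$ in Theorem~\ref{t:query}.
It also determines the complexity of multi-well sampling, including the base of the exponential.

\begin{corollary}\label{c:wells}
For~$m$ and~$R$ as in Theorem~\ref{t:lower}(1), the smallest value of~$\sup_{\mathcal W_m}q$ among algorithms correct on~$\mathcal W_m$ lies between
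\[
  \frac{m\kappa^{d/2}}{600}-1
  \qquad\text{and}\qquad
  CB^{11}\,m\kappa^{d/2},
\]
where~$B$ is taken with~$\delta=1/6$.
In particular, if~$m$ and~$\log(LR^2/\epsilon)$ are polynomial in~$d$, then polynomially many queries suffice if and only if~$\kappa=1+O(\frac{\log d}d)$.
\end{corollary}

\begin{remark}[Individual landscapes]
The second part of Theorem~\ref{t:lower} compares annealing with other algorithms on each energy separately.
Suppose that~$\nabla^2U\le L/9$ and~$U(x)/\abs x^2\to\alpha/2$.
Suppose also that~$R$ is large enough for some~$t$ with~$\Theta(t,\epsilon)\ge\Theta_\epsilon/2$ to be admissible.
Then~$\Theta_\epsilon\ge\kappa^{d/2}\ge3^d$, and so
\[
  48\,(q(U)+1)\ge(2/3)^d\,\Theta_\epsilon\ge\Theta_\epsilon^{1/2}.
\]
Up to the factor~$CB^{11}$, the cost of annealing on~$U$ is therefore at most the square of the cost of any algorithm that is correct on~$\mathcal U$.
Note that~$\Theta_\epsilon$ can be exponential in~$d$ for a convex energy.
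An algorithm that is \emph{promised} convexity is then much faster.
Without that promise it has to rule out a narrow hidden well.
\end{remark}

\subsection{Literature review}\label{s:lit}
Earlier bounds for annealing on multimodal targets mostly fall in two groups.
The first fixes a Morse energy and lets~$\epsilon\to0$.
Han, Iyer and Slep\v cev~\cite{HIS} obtained a cost of about~$\epsilon^{-4}$ for Langevin annealing with resampling.
The bound~$\epsilon^{-2}$ for AIS in~\cite{AIJSW} was extended to~$\R^d$ by Son~\cite{SonB}, who also treated tempering chains~\cite{SonA}.
These results need nondegenerate critical points and wells of comparable mass, and their constants are not explicit in~$d$.
Unlike Theorem~\ref{t:main}, the results in~\cite{AIJSW,SonB} do not resample, and~\cite{SonB} allows faster than quadratic growth.

The second group gives explicit bounds, but starts from a decomposition of each intermediate measure into pieces.
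Each piece must mix quickly and keep enough mass along the schedule~\cite{WSH,Schweizer,PJT,MS,LSG24}.
Ge, Lee and Risteski~\cite{GLR} verified such conditions for mixtures of translates of one log-concave density, with a cost polynomial in the separation and in the inverse of the smallest weight.
Rudzis~\cite{Rudzis} derives spectral gap bounds for parallel tempering from the partition function, and applies them to a mixture of two isotropic Gaussians and to the mean-field Potts model.

Guo, Tao and Chen~\cite{GTC} avoid decompositions, and bound the cost of AIS by the Wasserstein action of the annealing path.
That action is large when mass has to cross a barrier.
Other work assumes that the modes have already been found~\cite{KLV,LSG25}.
To our knowledge Theorem~\ref{t:main} is the first bound for annealing that involves only a curvature bound and the partition function.

For lower bounds, \cite{GLR} showed that a perturbed mixture of two Gaussians with different variances needs exponentially many queries.
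Our proof also hides a narrow well, and finds the exact rate.
He and Zhang~\cite{HZ} determined the worst case complexity under smoothness and second moment bounds, up to a constant factor in the exponent.
Bounds for individual instances in the spirit of Theorem~\ref{t:lower}(2) are known in Lipschitz optimization with error certificates~\cite{BCG}.

Several of our tools are classical.
The martingale decomposition in Proposition~\ref{p:particles} is standard~\cite{DelMoral}.
Sharp logarithmic Sobolev inequalities were used to prove sharp smoothing estimates by Carlen and Loss~\cite{CL}.
The proximal sampler is from~\cite{LST}, and its description by forward and backward heat flows is from~\cite{CCSW}.
The main new ingredient is Theorem~\ref{t:general}.

\subsection*{Plan of this paper}
Section~\ref{s:general} states the estimates that hold on any state space, and Section~\ref{s:langevin} states those specific to~$\R^d$.
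They are proved in Sections~\ref{s:generalProof} and~\ref{s:langevinProof}, and the latter contains the proof of Theorem~\ref{t:main}.
Theorems~\ref{t:query} and~\ref{t:lower} are proved in Sections~\ref{s:auto} and~\ref{s:lower}.

\section{Convergence results for annealing}\label{s:general}

In this section~$U$ is a measurable function on any~$\sigma$-finite measure space~$(\mathcal X,dx)$, and~$Z_1,\dots,Z_K$ are finite.
We set~$Z_0=1$.

\begin{assumption}\label{as:rev}
Each~$P_k$ has a density~$P_k(x,y)$, and~$\pi_k(x)P_k(x,y)=\pi_k(y)P_k(y,x)$.
\end{assumption}

\begin{assumption}\label{as:ent}
There are~$\nu>0$ and~$S_2,\dots,S_K\in\R$ such that for~$2\le k\le K$,
\[
  \epsilon_k<\epsilon_{k-1}\le(1+\nu)\epsilon_k
  \qquad\text{and}\qquad
  \sup_x\int P_k(x,y)^{1+\nu}\,dy\le e^{-\nu S_k}.
\]
\end{assumption}

The last inequality says that~$P_k(x,\cdot)$ has R\'enyi entropy of order~$1+\nu$ at least~$S_k$.
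For~$0\le j\le k\le K$ put~$r_j=\pi_{j+1}/\pi_j$ (when~$j<K$), and
\[
  Q_{k,k}f=f,\qquad
  Q_{j,k}f=r_j\,P_{j+1}Q_{j+1,k}f,\qquad
  \chi_{j,k}=\ip{(Q_{j,k}1)^2,\pi_j}.
\]
The probability density~$\pi_jQ_{j,k}1$ is the law of a particle that starts from~$\pi_k$ and is \emph{heated} by~$P_k,\dots,P_{j+1}$.
So~$\chi_{j,k}-1\ge0$ is the~$\chi^2$-divergence of this law from~$\pi_j$.
Since~$P_1$ is a contraction on~$L^2(\pi_1)$,
\begin{equation}\label{e:chi0}
  \chi_{0,k}\le\norm{\pi_1/\pi_0}_\infty\,\chi_{1,k}
  \qquad\text{for }k\ge1 .
\end{equation}

\begin{theorem}[Entropy bound]\label{t:general}
Under Assumptions~\ref{as:rev} and~\ref{as:ent}, for~$1\le j\le k\le K$,
\begin{equation}\label{e:general}
  \epsilon_j\log\chi_{j,k}\le\epsilon_j\log Z_j-\epsilon_k\log Z_k-\sum_{l=j+1}^k(\epsilon_{l-1}-\epsilon_l)S_l .
\end{equation}
\end{theorem}

Let~$H(\rho)=-\int\rho\log\rho$ denote the entropy, and recall that
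\begin{equation}\label{e:thermo}
  \frac d{dt}(t\log Z_t)=H(\pi_t).
\end{equation}
The right side of~\eqref{e:general} is therefore the integral, over temperature, of the entropy of the Gibbs measure minus the entropy that one particle is sure to explore.
The next result turns this into an error bound.

\begin{proposition}[Particle error]\label{p:particles}
Suppose Assumption~\ref{as:rev} holds, and let~$\chi=\max_{0\le j\le k\le K}\chi_{j,k}$.
In Algorithm~\ref{a:smc} put~$M_k=\hat Z_k/Z_k$, and let~$G$ be the event that~$\abs{M_k-1}\le\frac12$ for all~$k\le K$.
Then~$\E M_k=1$,
\[
  \P(G^c)\le\frac{8K^2\chi}N,
  \qquad
  \E\bigl[(M_K-1)^2\one_G\bigr]\le\frac{4K\chi}N,
\]
and for every bounded~$f$,
\[
  \E\abs{\ip{f,\mu_N}-\ip{f,\pi_K}}^2\le\frac{24K^2\chi}N\norm f_\osc^2 .
\]
\end{proposition}

\begin{remark}[AIS without resampling]
In~\cite{AIJSW} the error of AIS is controlled by~$\prod_k\norm{P_kr_k^2}_\infty$.
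Entropy bounds this product too, with no spectral theory.
Let~$H_p$ denote the R\'enyi entropy of order~$p$.
If~$\epsilon_k=(1+\nu)\epsilon_{k+1}$ with~$\nu<\frac12$, then~$r_k=\pi_k^\nu/\int\pi_k^{1+\nu}$, and H\"older's inequality gives
\[
  \log P_kr_k^2(x)\le2\nu\bigl(H_{1+\nu}(\pi_k)-H_{1/(1-2\nu)}(P_k(x,\cdot))\bigr).
\]
These terms accumulate over the whole schedule, whereas~\eqref{e:general} is an average over temperature.
We do not claim Theorem~\ref{t:main} without resampling, and the trees of Aldous and Vazirani~\cite{AV} suggest that it is then false.
\end{remark}

\section{Convergence results for Langevin annealing}\label{s:langevin}

We return to~$\R^d$ and to the schedule~\eqref{e:schedule}.
Besides~\eqref{e:langevin} we use a discrete analogue.
A \emph{proximal step} of size~$h$ for~$\pi_k$ first moves from~$x$ to~$y\sim\mathcal N(x,hI_d)$, and then to a point drawn from
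\begin{equation}\label{e:prox}
  \pi_k(x'\mid y)\propto\pi_k(x')\,e^{-\abs{x'-y}^2/2h}.
\end{equation}
We consider two settings.
\begin{enumerate}
\item[(L)] $U$ and~$P_k$ are as in Theorem~\ref{t:main}.
\item[(P)] $U\in\mathcal U$, and~$P_k$ consists of~$n$ proximal steps of size~$\eta\epsilon_k/L$, where~$0<\eta\le\frac1{2d}$ and~$n\ge\frac1{2\eta}\log(d+1)$.
\end{enumerate}
Assumption~\ref{as:rev} holds in both.
In~(L) this is because a gradient diffusion with finite invariant measure does not explode and is reversible (see~\cite[Chapter~3]{BGL}).
The measures are finite because~$U$ is bounded below, by Proposition~\ref{p:theta}(1).
In~(P) it follows directly from~\eqref{e:prox}.

Let~$H_0(t)=\frac d2\log(2\pi et/L)$ be the entropy of~$\mathcal N(0,tI_d/L)$.

\begin{lemma}\label{l:entropy}
In settings~(L) and~(P), Assumption~\ref{as:ent} holds with~$\nu=1/d$ and~$S_k=H_0(\epsilon_{k-1})-2$.
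\end{lemma}

\begin{proposition}\label{p:chi}
In settings~(L) and~(P), for~$1\le j\le k\le K$,
\[
  \chi_{j,k}\le8\,\Theta(\epsilon_j,\epsilon_k)\le64\,\Theta(\epsilon_j,\epsilon).
\]
\end{proposition}

The next proposition collects the estimates on~$\Theta$ quoted in the introduction.

\begin{proposition}\label{p:theta}
Suppose that~$U$ is smooth and satisfies~\eqref{e:lap}, or that~$\nabla^2U\le L$.
\begin{enumerate}
\item For all~$x$ and~$t$ we have~$\theta(t)\ge e^{-U(x)/t}$.
\item If~\eqref{e:growth} holds and~$\min U=0$, then~$\theta(t)\le2(\kappa+LR^2/t)^{d/2}$.
If~\eqref{e:growth} and~\eqref{e:start} hold, then~$\norm{\pi_1/\pi_0}_\infty\Theta(\epsilon_1,t)\le e\kappa^{d/2}$ for all~$t\le\epsilon_1$.
\item If~$U\ge\min U+\frac\alpha2\dist(\cdot,S)^2$ and~$\abs S=m$, then~$\Theta_\epsilon\le m\kappa^{d/2}$.
\item Let~$U_1,\dots,U_m$ be as in the definition of~$\mathcal W_m$.
If~$U=\min_iU_i$ or~$U=-\epsilon\log\sum_ie^{-U_i/\epsilon}$, then~$\Theta_\epsilon\le m\kappa^{d/2}$.
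The second energy belongs to~$\mathcal U(\alpha,L,R+\sqrt{2\epsilon\log m/\alpha})$.
\end{enumerate}
\end{proposition}

\section{Proof of convergence for annealing}\label{s:generalProof}

\subsection{The entropy bound (Theorem~\ref{t:general})}
We multiply the law of the heated particle by a fixed exponential weight, and follow it in an~$L^p(dx)$ norm whose exponent changes with the temperature.
The exponent is chosen so that reversibility removes~$U$ from the evolution.

\begin{proof}[Proof of Theorem~\ref{t:general}]
Fix~$j\le k$.
For~$j\le l\le k$ define
\[
  \rho_l=\pi_l\,Q_{l,k}1,\qquad
  \psi_l=\rho_l\,e^{U/(2\epsilon_j)},\qquad
  s_l=\frac{\epsilon_l}{2\epsilon_j},\qquad
  p_l=\frac1{1-s_l}.
\]
All norms below are taken with respect to~$dx$.
Since~$p_j=2$ and~$\psi_k=Z_k^{-1}\tilde\pi_k^{1-s_k}$,
\begin{equation}\label{e:ends}
  \chi_{j,k}=Z_j\norm{\psi_j}_{p_j}^2
  \qquad\text{and}\qquad
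  \norm{\psi_k}_{p_k}=Z_k^{-s_k}.
\end{equation}
We claim that for~$j<l\le k$,
\begin{equation}\label{e:young}
  \norm{\psi_{l-1}}_{p_{l-1}}\le e^{-(s_{l-1}-s_l)S_l}\norm{\psi_l}_{p_l}.
\end{equation}
Multiplying these inequalities and using~\eqref{e:ends} gives~\eqref{e:general}.

To prove~\eqref{e:young}, write~$P=P_l$, $s=s_l$ and~$s'=s_{l-1}$, so that~$s<s'\le\frac12$.
Reversibility gives~$\rho_{l-1}(y)=\int\rho_l(x)P(x,y)\,dx$, and also
\[
  P(x,y)\,e^{(U(y)-U(x))/(2\epsilon_j)}=P(x,y)^{1-s}P(y,x)^{s}.
\]
Hence
\[
  \psi_{l-1}(y)=\int\psi_l(x)\,P(x,y)^{1-s}P(y,x)^{s}\,dx .
\]
Let~$\tau=(s'-s)/(1-s')$.
Then~$\tau\le(s'-s)/s'\le\nu$, so Assumption~\ref{as:ent} and Jensen's inequality give~$\int P(x,y)^{1+\tau}dy\le e^{-\tau S_l}$.
Put~$F=\psi_l^{p_l}$, and let~$g$ be any probability density.
Since~$(1+\tau)(1-s')=1-s$,
\begin{align*}
  \int\psi_{l-1}\,g^{s'}dy
  &=\iint\bigl[F(x)P(x,y)^{1+\tau}\bigr]^{1-s'}
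     \bigl[g(y)P(y,x)\bigr]^{s}
     \bigl[F(x)g(y)\bigr]^{s'-s}dx\,dy\\
  &\le\bigl(e^{-\tau S_l}\norm F_1\bigr)^{1-s'}\norm F_1^{s'-s}
   =e^{-(s'-s)S_l}\norm{\psi_l}_{p_l},
\end{align*}
by H\"older's inequality.
The exponent conjugate to~$p_{l-1}$ is~$1/s'$, so taking the supremum over~$g$ proves~\eqref{e:young}.
\end{proof}

\subsection{The particle error (Proposition~\ref{p:particles})}

\begin{proof}[Proof of Proposition~\ref{p:particles}]
Let~$\mathcal F_k$ be generated by the particles up to level~$k$, and let~$\mathcal F_{-1}$ be trivial.
Put~$\Gamma_k(f)=\frac{M_k}N\sum_if(X_k^i)$.
The variable~$M_k$ is~$\mathcal F_{k-1}$ measurable, and given~$\mathcal F_{k-1}$ the points~$X_k^i$ are i.i.d.
The definition of the algorithm gives
\begin{equation}\label{e:unbiased}
  \E[\Gamma_k(f)\mid\mathcal F_{k-1}]=\Gamma_{k-1}(r_{k-1}P_kf),
  \qquad\text{and hence}\qquad
  \E\Gamma_k(f)=\ip{f,\pi_k}.
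\end{equation}
In particular~$\E M_k=1$.
For fixed~$k$ and~$f$ it follows that
\[
  \Gamma_k(f)-\ip{f,\pi_k}=\sum_{j=0}^kD_j,
  \qquad
  D_j=\Gamma_j(Q_{j,k}f)-\E[\Gamma_j(Q_{j,k}f)\mid\mathcal F_{j-1}] .
\]
By conditional independence,
\[
  \E[D_j^2\mid\mathcal F_{j-1}]\le\frac{M_j}N\,\E\bigl[\Gamma_j\bigl((Q_{j,k}f)^2\bigr)\bigm|\mathcal F_{j-1}\bigr].
\]
The variables~$D_j\one_{\{M_j\le2\}}$ are martingale differences.
Using~\eqref{e:unbiased} and~$\abs{Q_{j,k}f}\le\norm f_\infty Q_{j,k}1$, each has second moment at most~$2\chi\norm f_\infty^2/N$.

Take~$f=1$, so that~$\Gamma_k(f)=M_k$ and~$D_k=0$.
If~$k$ is the first level with~$\abs{M_k-1}>\frac12$, then~$M_k-1=\sum_{j<k}D_j\one_{\{M_j\le2\}}$.
By Chebyshev's inequality this has probability at most~$8k\chi/N$, and summing over~$k$ bounds~$\P(G^c)$.
On~$G$ all the indicators equal~$1$, so for any bounded~$f$,
\[
  \E\bigl[(\Gamma_K(f)-\ip{f,\pi_K})^2\one_G\bigr]\le\frac{4K\chi}N\norm f_\infty^2 .
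\]
With~$f=1$ this is the second assertion.
For the third, subtract a constant so that~$\ip{f,\pi_K}=0$ and~$\norm f_\infty\le\norm f_\osc$.
Then~$\abs{\ip{f,\mu_N}}\le2\abs{\Gamma_K(f)}$ on~$G$, and~$\abs{\ip{f,\mu_N}}\le\norm f_\osc$ on~$G^c$.
The mean square error is thus at most~$(16K+8K^2)\chi\norm f_\osc^2/N$.
\end{proof}

\section{Proof of convergence for Langevin annealing}\label{s:langevinProof}

\subsection{Proofs of Proposition~\ref{p:chi} and Theorem~\ref{t:main}}
We first deduce these from Lemma~\ref{l:entropy}, which is proved in the next subsection.

\begin{proof}[Proof of Proposition~\ref{p:chi}]
The function~$H_0$ is increasing, and it is the derivative of~$\frac{dt}2\log(2\pi t/L)$ with respect to~$t$.
By Lemma~\ref{l:entropy},
\[
  \sum_{l=j+1}^k(\epsilon_{l-1}-\epsilon_l)S_l\ge\int_{\epsilon_k}^{\epsilon_j}H_0(t)\,dt-2\epsilon_j .
\]
Theorem~\ref{t:general} now gives
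\[
  \epsilon_j\log\chi_{j,k}\le\epsilon_j\log\theta(\epsilon_j)-\epsilon_k\log\theta(\epsilon_k)+2\epsilon_j .
\]
Since~$e^2<8$, this is the first inequality.
It implies~$\Theta(\epsilon_k,\epsilon)\ge\chi_{k,K}/8\ge1/8$.
The second inequality then follows from the identity~$\Theta(\epsilon_j,\epsilon_k)=\Theta(\epsilon_j,\epsilon)\,\Theta(\epsilon_k,\epsilon)^{-\epsilon_k/\epsilon_j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Proposition~\ref{p:chi} and~\eqref{e:chi0} give~$\chi\le64\,\Theta_*$.
Since~$24\cdot64=1536$, Proposition~\ref{p:particles} and~\eqref{e:TN} imply~\eqref{e:error}.
\end{proof}

\subsection{Proof of Lemma~\ref{l:entropy}}\label{s:entropyProof}
Let~$p=1+1/d$, and define the entropy power of a measure with density~$\rho$ by
\[
  v(\rho)=\frac1{2\pi e}\Bigl(\int\rho^p\Bigr)^{-\frac2{d(p-1)}} .
\]
If the measure has no density in~$L^p$ we set~$v=0$.
The R\'enyi entropy of order~$p$ is~$\frac d2\log(2\pi ev)$.
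We use Stam's inequality~\cite{Stam}, which is the sharp Euclidean logarithmic Sobolev inequality~\cite[Section~6.2]{BGL}.
For a compactly supported probability density~$\sigma$ with~$\sqrt\sigma\in H^1(\R^d)$, it states that
\begin{equation}\label{e:stam}
  I(\sigma):=4\int\abs{\nabla\sqrt\sigma}^2\ge2\pi ed\,e^{-2H(\sigma)/d}.
\end{equation}

\begin{lemma}\label{l:power}
Let~$dX_t=-w(t,X_t)\,dt+\sqrt{2a}\,dW_t$ be a nonexplosive diffusion, where~$w$ is smooth and~$\dv w\le bd$.
Then the law~$\rho_t$ of~$X_t$ satisfies
\[
  v(\rho_t)\ge e^{-2bt}v(\rho_0)+\frac{2a}p\int_0^te^{-2bs}\,ds .
\]
\end{lemma}

We assume this for the moment, and prove Lemma~\ref{l:entropy}.

\begin{proof}[Proof of Lemma~\ref{l:entropy}]
It is enough to show that for all~$x$,
\begin{equation}\label{e:vgoal}
  v(P_k(x,\cdot))\ge e^{-3/d}\,\epsilon_k/L .
\end{equation}
Indeed, the R\'enyi entropy is then at least~$H_0(\epsilon_k)-\frac32\ge H_0(\epsilon_{k-1})-2$.

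In setting~(L), Lemma~\ref{l:power} with~$a=\epsilon_k$ and~$b=L$ gives
\[
  v(P_k(x,\cdot))\ge\frac{\epsilon_k}{pL}\bigl(1-e^{-2LT}\bigr)\ge\frac{\epsilon_k}{p^2L},
\]
and~\eqref{e:vgoal} follows.

In setting~(P) let~$b=L/\epsilon_k$, so that the step size is~$h=\eta/b$.
The first half of a proximal step runs a Brownian motion for time~$h$.
By Lemma~\ref{l:power} this increases~$v$ by at least~$h/p$.
The second half conditions a Brownian motion with initial law~$\pi_k$ to be at~$y$ at time~$h$, and follows it back to time~$0$.
For~$t<h$ the reversed process is a diffusion with~$a=\frac12$ and
\[
  w(t,\cdot)=-\nabla\log\bigl(\pi_k*\mathcal N(0,(h-t)I_d)\bigr).
\]
For each~$z$ the function~$x\mapsto\pi_k(x-z)e^{b\abs x^2/2}$ is log-convex, and log-convexity is preserved by integration in~$z$.
Thus~$\dv w\le bd$, and Lemma~\ref{l:power} applies for~$t<h$.
The bound persists as~$t\to h$, because the~$L^p$ norm is lower semicontinuous under weak convergence.

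A full step therefore takes~$v$ to at least~$e^{-2\eta}(v+2h/p)$.
After~$n$ steps,
\[
  v\ge\frac{2h}p\cdot\frac{1-e^{-2\eta n}}{e^{2\eta}-1}
  \ge\frac{e^{-2\eta}}{pb}\bigl(1-e^{-2\eta n}\bigr)
  \ge\frac{e^{-1/d}}{p^2b},
\]
which gives~\eqref{e:vgoal}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:power}]
Kill the process when it leaves a large ball.
For~$t>0$ the killed process has a smooth density~$u$, which is positive inside the ball and vanishes on its boundary.
It satisfies~$\int u\le1$ and~$\partial_tu=a\Delta u+\dv(uw)$.
Let~$y=\int u^p$ and~$\sigma=u^p/y$.
Integration by parts gives
\begin{align*}
  \dot y&=-ap(p-1)\int u^{p-2}\abs{\nabla u}^2+(p-1)\int u^p\dv w\\
  &\le-(p-1)\,y\Bigl(\frac apI(\sigma)-bd\Bigr).
\end{align*}
For~$v=v(u)$ this says
\begin{equation}\label{e:vdot}
  \dot v\ge\frac{2a}{pd}I(\sigma)\,v-2bv .
\end{equation}
By Jensen's inequality,
\[
  H(\sigma)=\frac p{p-1}\int\sigma\log\sigma^{\frac1p-1}
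  \le\frac p{p-1}\log\int\sigma^{1/p}
  \le-\frac{\log y}{p-1}=\frac d2\log(2\pi ev).
\]
So~\eqref{e:stam} gives~$I(\sigma)\ge d/v$, and~\eqref{e:vdot} becomes~$\dot v\ge2a/p-2bv$.
If~$\rho_0\in L^p$, then as~$t\to0$ the density~$u$ converges in~$L^p$ to the restriction of~$\rho_0$ to the ball.
Hence~$\liminf_{t\to0}v\ge v(\rho_0)$, which is trivial if~$\rho_0\notin L^p$.
Integrating in time proves the lemma for~$u$.
As the ball grows~$u$ increases to~$\rho_t$, and monotone convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Remark~\ref{r:torus}]
Only~\eqref{e:stam} has to be changed.
Let~$\zeta(x)=\prod_i\cos(\pi x_i/2)$ on~$[-1,1]^d$, and~$\zeta=0$ elsewhere.
The integer translates of~$\zeta^2$ sum to~$1$, and those of~$\abs{\nabla\zeta}^2$ sum to~$\pi^2d/4$.
If~$\sigma$ is a density on~$\T^d$, then~$\sigma\zeta^2$ is a density on~$\R^d$ with
\[
  I(\sigma\zeta^2)=I(\sigma)+\pi^2d,
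  \qquad
  H(\sigma\zeta^2)\le H(\sigma)+d\log2 .
\]
Hence~$I(\sigma)\ge d/(4v)-\pi^2d$, and~\eqref{e:vdot} gives~$\dot v\ge\epsilon_k/(2p)-2(L+\pi^2\epsilon_1)v$.
This proves~\eqref{e:vgoal} with~$4(L+\pi^2\epsilon_1)$ in place of~$L$.
The proofs of Proposition~\ref{p:chi} and Theorem~\ref{t:main} are unchanged.
\end{proof}

\subsection{Proof of Proposition~\ref{p:theta}}

\begin{proof}
(1) The function~$U-L\abs{\cdot-x}^2/2$ is superharmonic.
So the mean of~$U$ over the sphere of radius~$r$ about~$x$ is at most~$U(x)+Lr^2/2$.
Apply Jensen's inequality on each sphere, and integrate in~$r$.

(2) Normalize~$\min U=0$, so that~$\theta\ge1$.
For~$0<u<1$ we have
\[
  (\abs x-R)_+^2\ge u\abs x^2-\frac u{1-u}R^2 .
\]
Taking~$u=(1+\alpha R^2/t)^{-1}$ gives~$\theta(t)\le e^{1/2}(\kappa/u)^{d/2}$, which is the first claim.
Taking~$u=d/(d+1)$ gives
\[
  \frac{\pi_1}{\pi_0}\,\Theta(\epsilon_1,t)
  \le\Bigl(\frac L{2\pi\epsilon_1}\Bigr)^{d/2}\frac{\tilde\pi_1}{\pi_0}
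  \le e^{1/2}\Bigl(\frac\kappa u\Bigr)^{d/2}\le e\kappa^{d/2}.
\]

(3) If~$\min U=0$, then~$1\le\theta(t)\le m\kappa^{d/2}$ for all~$t$.

(4) Let~$\theta^i$, $\Theta^i$ and~$\pi^i_t$ refer to~$U_i$, and let~$x_i$ be its minimizer.
Integration by parts gives
\[
  \alpha\int\abs{x-x_i}^2\pi^i_t\le\int(x-x_i)\cdot\nabla U_i\;\pi_t^i=td .
\]
Gaussians maximize entropy for a given second moment, so~$H(\pi_t^i)\le H_0(t)+\frac d2\log\kappa$.
By~\eqref{e:thermo},
\[
  \log\Theta^i(t,\epsilon)=\frac1t\int_\epsilon^t\bigl(H(\pi^i_s)-H_0(s)\bigr)ds\le\frac d2\log\kappa .
\]
For both choices of~$U$ we have~$U\le U_i$, and~$e^{-U/t}\le\sum_ie^{-U_i/t}$ when~$t\ge\epsilon$.
Thus~$\theta(\epsilon)\ge\theta^i(\epsilon)$ and~$\theta(t)\le\sum_i\theta^i(t)$, so that~$\Theta(t,\epsilon)\le\sum_i\Theta^i(t,\epsilon)\le m\kappa^{d/2}$.

The second energy satisfies~$\nabla^2U\le L$ because sums of log-convex functions are log-convex.
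It is at least~$\min U+\frac\alpha2(\abs x-R)_+^2-\epsilon\log m$, which gives~\eqref{e:growth} with the stated radius.
\end{proof}

\section{Proof of convergence for self-tuning annealing}\label{s:auto}

Let~$C_1$ be a large numerical constant, and let~$C_2$ be large in terms of~$C_1$.
Set
\[
  a=\frac{C_1B^3}{\delta^3},\qquad
  J=\lceil C_2B\rceil,\qquad
  \eta=\frac1{18J^2},\qquad
  n=\Bigl\lceil\frac{\log(d+1)}{2\eta}\Bigr\rceil .
\]
We use the schedule~\eqref{e:schedule} and the start~\eqref{e:start} with the smallest possible~$K$.
Then~$K\le CB$.

\begin{algorithm}[H]
\caption{Self-tuning annealing}\label{a:auto}
\begin{algorithmic}[1]
  \For{$N=1,2,4,\dots$ up to $36a^2e^B$}
    \State Run Algorithm~\ref{a:smc} with the kernels~(P), and with the two changes below.
    \State To draw from~\eqref{e:prox}, propose~$x'\sim\mathcal N(y,hI_d)$ and accept with probability $\min\{1,e^{(U(y)-U(x'))/\epsilon_k-1}\}$. Repeat until acceptance, and use~$y$ if~$J$ proposals are rejected.
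    \State As soon as~$\hat Z_k$ is known, compute~$\hat\Theta_{j,k}$ for~$1\le j\le k$ by substituting~$\hat Z_j,\hat Z_k$ for~$Z_j,Z_k$ in~$\Theta(\epsilon_j,\epsilon_k)$. Abandon the run if $N<2a^2(\kappa^{d/2}+\hat\Theta_{j,k})$ for some~$j$.
    \State If the run finishes, \textbf{return}~$\hat Z_K$ and a point drawn from~$\mu_N$.
  \EndFor
  \State \Return an arbitrary number and point.
\end{algorithmic}
\end{algorithm}

The test is sound because missing a mode makes~$\hat Z_k$ too small, and this makes~$\hat\Theta_{j,k}$ \emph{larger}.

We will also use the following fact, here and in Section~\ref{s:lower}:
\begin{equation}\label{e:lip}
  \text{if }V\ge0\text{ and }\nabla^2V\le b,\text{ then }\sqrt V\text{ is }\sqrt{b/2}\text{-Lipschitz}.
\end{equation}
Indeed, $V$ is locally Lipschitz, and~$0\le V(x-\nabla V(x)/b)\le V(x)-\abs{\nabla V(x)}^2/(2b)$ wherever it is differentiable.

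\begin{proof}[Proof of Theorem~\ref{t:query}]
Adding a constant to~$U$ only rescales~$\hat Z_k$ and~$Z_k$ by a common factor, so we may assume~$\min U=0$.
Write~$\Theta_{j,k}=\Theta(\epsilon_j,\epsilon_k)$, and note that
\[
  \hat\Theta_{j,k}=\Theta_{j,k}\,M_j\,M_k^{-\epsilon_k/\epsilon_j}.
\]
Let~$\Lambda_k=\kappa^{d/2}+\max_{1\le j\le l\le k}\Theta_{j,l}$.
Propositions~\ref{p:chi} and~\ref{p:theta}, together with~\eqref{e:chi0}, give
\begin{equation}\label{e:Lambda}
  \max_{0\le j\le l\le k}\chi_{j,l}\le24\Lambda_k,
  \qquad
  \Lambda_K\le\kappa^{d/2}+8\Theta_\epsilon,
  \qquad
  \Lambda_K\le3e^B .
\end{equation}
Let~$N_*$ be the first power of two that is at least~$6a^2\Lambda_K$.
Then~$N_*\le12a^2\Lambda_K\le36a^2e^B$.

\smallskip\emph{Step 1: exact proximal steps.}
Suppose first that~\eqref{e:prox} is sampled exactly.
For the analysis, carry out every run with~$N\le N_*$ to its end.

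Call a run \emph{small} if~$N<a\Lambda_K$, and in this case let~$k$ be the first level with~$N<a\Lambda_k$.
If~$k=1$ the run is abandoned before any move, because~$\hat\Theta_{1,1}=\Theta_{1,1}=1$.
We call such a run good.
There are at most~$1+\log_2\Lambda_K\le CB$ other small runs.
We call one of them good if~$\abs{M_j-1}\le\frac12$ for all~$j<k$, and~$M_k\le a$.
Apply Proposition~\ref{p:particles} to the first~$k-1$ levels, and Markov's inequality to~$M_k$.
This shows that the run fails to be good with probability at most~$CK^2/a$.

By the choice of~$k$ there is~$j<k$ with~$N<a(\kappa^{d/2}+\Theta_{j,k})$.
In a good run~$\hat\Theta_{j,k}\ge\Theta_{j,k}/(2a)$.
So a good small run is abandoned before any move is made at level~$k$.

Call the remaining runs \emph{large}.
A large run is good if~$G$ holds and~$\abs{M_K-1}\le\delta$.
By Proposition~\ref{p:particles} this fails with probability at most~$CK^2\Lambda_K/(N\delta^2)$, and these bounds sum to at most~$CK^2/(a\delta^2)$.
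In a good large run~$\hat\Theta_{j,k}\le3\Theta_{j,k}$ for all~$j\le k$.
Hence the run with~$N=N_*$ is not abandoned if it is good.

For large~$C_1$, all runs are therefore good with probability at least~$1-\delta/4$.
On this event the output comes from a large run with~$N\le N_*$, and~$\abs{\hat Z/Z_\epsilon-1}\le\delta$.
For any Borel set~$A$, Proposition~\ref{p:particles} shows that the returned point~$X$ satisfies
\[
  \abs{\P(X\in A)-\pi_\epsilon(A)}
  \le\frac\delta4+\sum_{\text{large }N}\E\abs{\mu_N(A)-\pi_\epsilon(A)}
  \le\frac\delta4+\frac{CK}{\sqrt a}\le\frac\delta2 .
\]

\smallskip\emph{Step 2: the rejection sampler.}
Fix a level~$k$, and put~$V=U/\epsilon_k$ and~$h=\eta\epsilon_k/L$.
Let~$e_k(y)$ be the total variation distance between~\eqref{e:prox} and the law produced by the rejection sampler.
An accepted proposal has density proportional to
\[
  \min\{e^{-V(x')},e^{1-V(y)}\}\,e^{-\abs{x'-y}^2/2h}.
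\]
Its distance from~\eqref{e:prox} is thus at most the mass that~\eqref{e:prox} gives to~$\{\abs{V-V(y)}>1\}$.

Let~$X\sim\pi_k$ and~$Y=X+\sqrt h\,\xi$, and let~$X'=Y+\sqrt h\,\xi'$ be a proposal, where~$\xi,\xi'$ are independent standard Gaussians.
The law of~$X$ given~$Y$ is~\eqref{e:prox}.
If~$V(X)$, $\abs\xi^2$ and~$\abs{\xi'}^2$ are all at most~$J$, then by~\eqref{e:lip} each of the two moves changes~$\sqrt V$ by at most~$1/(6\sqrt J)$.
Each then changes~$V$ by at most~$1$.
Since~$\P(\abs{\xi'}^2\le J)\ge\frac12$, the acceptance probability is at least~$e^{-2}/2$ whenever~$V(X)\le J$ and~$\abs\xi^2\le J$.

Moreover~$\P(\abs\xi^2>J)\le2^{d/2}e^{-J/4}$, and by Proposition~\ref{p:theta},
\[
  \P(V(X)>J)\le e^{-J/2}\,2^{d/2}\,\frac{\theta(2\epsilon_k)}{\theta(\epsilon_k)}\le2^{1+d/2}e^{B-J/2}.
\]
For large~$C_2$ we conclude that
\[
  \E e_k(Y)\le\P(V(X)>J)+\P(\abs\xi^2>J)+(1-e^{-2}/2)^J\le3e^{-J/20}.
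\]

\smallskip\emph{Step 3: coupling.}
Couple Algorithm~\ref{a:auto} with its exact version, one draw from~\eqref{e:prox} at a time.
In a good run, moves are made only at levels with~$M_k\ge\frac12$.
The identity~\eqref{e:unbiased} holds after each individual proximal step, since each preserves~$\pi_k$.
So if~$Y^1,\dots,Y^N$ are the intermediate points of one such step, then
\[
  \E\Bigl[\one_{\{M_k\ge1/2\}}\sum_ie_k(Y^i)\Bigr]\le2N\,\E e_k(Y).
\]
Sum this over steps, levels and runs.
The probability that all exact runs are good but the two versions differ is then at most
\[
  12N_*Kn\,e^{-J/20}\le e^{C'B}J^2e^{-J/20},
\]
where~$C'$ depends only on~$C_1$.
For large~$C_2$ this is below~$\delta/4$.

Thus, with probability at least~$1-\delta/2$, all runs are good and the two versions agree.
Together with Step~1 this gives both accuracy claims.
On the same event~$U$ is evaluated at most~$CN_*KnJ$ times.
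By~\eqref{e:Lambda} this is at most~$CB^{11}\delta^{-6}(\Theta_\epsilon+\kappa^{d/2})$.
\end{proof}

\section{Proof of the lower bounds}\label{s:lower}

We plant a narrow well at a random place, just deep enough to carry most of the mass.
Given~$U\in\mathcal U$, let~$c=-\epsilon\log\theta(\epsilon)$ and~$\bar U=U-c$.
Proposition~\ref{p:theta}(1) gives~$\bar U\ge0$, and by~\eqref{e:Theta},
\begin{equation}\label{e:Ubar}
  \int e^{-\bar U/t}dx=\Bigl(\frac{2\pi t}L\Bigr)^{d/2}\Theta(t,\epsilon).
\end{equation}
Define
\[
  U^z(x)=\min\Bigl\{U(x),\ c-\epsilon\log3+\frac L2\abs{x-z}^2\Bigr\}.
\]
If~$\abs z\le R$ then~$U^z\in\mathcal U$, because~$\mathcal U$ is closed under taking minima.

\begin{lemma}\label{l:hide}
Suppose an algorithm is correct on all~$U^z$ with~$\abs z\le R$.
Let~$z$ be random with~$\P(\abs z\le R)\ge\frac12$, let~$0<b\le1/\epsilon$, and set
\[
  \omega=\sup_x\E\exp\Bigl(b\,\bar U(x)-\frac{bL}2\abs{x-z}^2\Bigr).
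\]
Then~$q(U)+1\ge1/(24\omega)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
(1) Let~$t=(1+\log\Lambda)\epsilon$.
Let~$x_i=2i\sqrt{t/\alpha}\,e_1$ for~$0\le i\le m-2$, where~$e_1$ is a unit vector, and take
\[
  U(x)=\frac\alpha2\min_i\abs{x-x_i}^2 .
\]
Then~$U\in\mathcal W_m$, and~$U^z\in\mathcal W_m$ whenever~$\abs z\le R$.
Let~$z$ be a uniformly chosen~$x_i$ plus an independent~$\mathcal N(0,t(\frac1\alpha-\frac1L)I_d)$ vector.
Since~$R\ge(2m+\sqrt{2d})\sqrt{t/\alpha}$, Markov's inequality gives~$\P(\abs z\le R)\ge\frac12$.
Convolving the two Gaussians,
\[
  \E e^{-L\abs{x-z}^2/2t}=\frac1{(m-1)\kappa^{d/2}}\sum_ie^{-\alpha\abs{x-x_i}^2/2t}.
\]
A center that is~$j$ places from the one nearest to~$x$ contributes at most~$e^{-2j(j-1)}e^{-U(x)/t}$ to the sum.
The sum is therefore at most~$4e^{-U(x)/t}$.
Also~$\theta(\epsilon)\le\Lambda$, so~$\bar U\le U+t$.
With~$b=1/t$ we obtain~$\omega\le8e/\Lambda$, and Lemma~\ref{l:hide} gives~$q(U)+1\ge\Lambda/(192e)\ge\Lambda/600$.

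(2) Let~$z\sim\pi_t$ and~$b=(1-\lambda)/t$.
By~\eqref{e:lip},
\[
  \bar U(x)\le\Bigl(\sqrt{\bar U(z)}+\lambda\sqrt{L/2}\,\abs{x-z}\Bigr)^2
  \le\frac{\bar U(z)}{1-\lambda}+\frac{\lambda L}2\abs{x-z}^2 .
\]
Together with~\eqref{e:Ubar} this gives
\[
  \omega\le\frac1{\Theta(t,\epsilon)}\Bigl(\frac L{2\pi t}\Bigr)^{d/2}\int e^{-(1-\lambda)^2L\abs y^2/2t}\,dy
  =\frac{(1-\lambda)^{-d}}{\Theta(t,\epsilon)},
\]
and Lemma~\ref{l:hide} finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:hide}]
The energies~$U$ and~$U^z$ agree outside the closed set
\[
  \Omega_z=\Bigl\{x:\frac L2\abs{x-z}^2\le\bar U(x)+\epsilon\log3\Bigr\}.
\]
By Markov's inequality and~$b\epsilon\le1$, we have~$\P(x\in\Omega_z)\le3\omega$ for every~$x$.
From now on condition on~$\abs z\le R$, which raises this bound to~$6\omega$.

By the choice of~$c$, the planted well alone has partition function~$3Z_\epsilon$.
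So the Gibbs measure of~$U^z$ gives mass at most~$1/3$ to~$\Omega_z^c$.
On input~$U^z$ the algorithm therefore returns a point of~$\Omega_z^c$ with probability at most~$1/2$.

We may assume that~$q=q(U)$ is finite.
Run the algorithm on~$U$, independently of~$z$.
Let~$E$ be the event that it stops within~$q$ queries, and that neither its queries nor its output lie in~$\Omega_z$.
A union bound gives
\[
  \P(E)\ge\frac34-6\omega(q+1).
\]
On~$E$ the run on~$U^z$ with the same internal randomness is identical, and so returns a point of~$\Omega_z^c$.
Hence~$\P(E)\le1/2$, and~$q+1\ge1/(24\omega)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:wells}]
The lower bound is Theorem~\ref{t:lower}(1).
The upper bound follows from Theorem~\ref{t:query} with~$\delta=1/6$ and Proposition~\ref{p:theta}(4).
Finally, $\kappa^{d/2}$ is polynomial in~$d$ exactly when~$\log\kappa=O(\frac{\log d}d)$.
\end{proof}

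\end{document}
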